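\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{On the Erd\H{o}s matching conjecture for arbitrary matching number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Families $\F_1,\ldots,\F_{s+1}$ are cross-dependent if one cannot choose pairwise disjoint sets, one from each family. Determining how large the smallest of them can be is the rainbow form of the Erd\H{o}s matching problem. We prove that if $s\ge2$, $k\ge10^6$ and $n\ge(s+1)(\frac43k+100k^{2/3})$, then cross-dependent subfamilies of $\binom{[n]}k$ satisfy $\min_j|\F_j|\le\binom nk-\binom{n-s}k$. We also prove the sharp $p$-biased bound for all $s\ge2$ and $p\le\frac3{4(s+1)}$. This establishes the Erd\H{o}s Matching Conjecture and its rainbow version for $n\ge(\frac43+o(1))(s+1)k$ as $k\to\infty$, uniformly in $s$. For large $k$, the ranges known before, even for a single family, were $n\ge(2s+1)k-s$ and, for large $s$, $n\ge\frac53sk-\frac23s$.
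\end{abstract}

\section{Introduction}

For integers $a$ and $n$, put $[a,n]=\{a,\ldots,n\}$ and $[n]=[1,n]$. Given a finite set $X$, the symbols $2^X$ and $\binom Xk$ stand for the collections of all its subsets and of its $k$-element subsets. The \emph{matching number} $\nu(\F)$ of $\F\subseteq\binom{[n]}k$ is the largest number of pairwise disjoint members of $\F$. Both $\binom{[(s+1)k-1]}k$ and the family of $k$-sets meeting $[s]$ have matching number at most $s$. In 1965, Erd\H{o}s proposed that one of them is always optimal.

\begin{conj}[Erd\H{o}s Matching Conjecture \cite{E}]\label{EMC}
Let $n,k,s$ be positive integers with $n\ge(s+1)k$. If $\F\subseteq\binom{[n]}k$ and $\nu(\F)\le s$, then
\begin{equation}\label{emc}
|\F|\le\max\left\{\binom nk-\binom{n-s}k,\ \binom{(s+1)k-1}k\right\}.
\end{equation}
\end{conj}

The case $s=1$ is the Erd\H{o}s--Ko--Rado Theorem \cite{EKR}. The case $k=1$ is trivial, and for $k=2,3,4$ see \cite{EG}, \cite{F17} and \cite{HHL}, respectively. Erd\H{o}s verified the conjecture for $n\ge n_0(k,s)$. The threshold was lowered to about $2k^3s$ in \cite{BDE} and to about $3k^2s$ in \cite{HLS}. In 2013, Frankl reached a linear range.

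\begin{theo}[Frankl \cite{F13}]\label{Frankl}
If $n\ge(2s+1)k-s$, $\F\subseteq\binom{[n]}k$ and $\nu(\F)\le s$, then $|\F|\le\binom nk-\binom{n-s}k$.
\end{theo}

The later improvements of this range for general $k$ require $s$ to be large.

\begin{theo}[Frankl and Kupavskii \cite{FK}]\label{FK}
There is a constant $s_0$ such that the conclusion of Theorem \ref{Frankl} holds for $s\ge s_0$ and $n\ge\frac53sk-\frac23s$.
\end{theo}

\begin{theo}[Cao, Liu and Zhang \cite{CLZ}]\label{CLZ}
For each $k\ge2$ there is $s_0(k)$ such that the conclusion of Theorem \ref{Frankl} holds for $s\ge s_0(k)$ and $n\ge(k+1)s$.
\end{theo}

Shortly after \cite{CLZ}, Chi, Sun and Wang \cite{CSW} proved Conjecture \ref{EMC} for all $n$ when $s$ is large in terms of $k$. These two results do not apply when $k$ is large compared with $s$. There, to our knowledge, Theorems \ref{Frankl} and \ref{FK} have remained the best available.

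Families $\F_1,\ldots,\F_r$ are \emph{cross-dependent} if there are no pairwise disjoint sets $F_1\in\F_1,\ldots,F_r\in\F_r$. Thus $\nu(\F)\le s$ exactly when $s+1$ copies of $\F$ are cross-dependent. Aharoni and Howard \cite{AH} and Huang, Loh and Sudakov \cite{HLS} conjectured that the smallest of any $s+1$ cross-dependent subfamilies of $\binom{[n]}k$ satisfies \eqref{emc}. This rainbow conjecture was proved for $n>3k^2(s+1)$ in \cite{HLS}, and for $n\ge Csk$, with $C$ a large constant, by Keevash, Lifshitz, Long and Minzer \cite{KLLM}. Kupavskii \cite{K} obtained the range $n>3e(s+1)k$ for $s>10^7$. Lu, Wang and Yu \cite{LWY} obtained $n>2(s+1)k$ for $n$ large in terms of $k$.

Our main theorem lowers the coefficient to $4/3$ in both conjectures, and it does not need $s$ to be large.

\begin{theo}\label{main}
Let $n,k,s$ be integers with $s\ge2$, $k\ge10^6$ and
\begin{equation}\label{range}
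n\ge(s+1)\left(\tfrac43k+100k^{2/3}\right).
\end{equation}
If $\F_1,\ldots,\F_{s+1}\subseteq\binom{[n]}k$ are cross-dependent, then $\min_j|\F_j|\le\binom nk-\binom{n-s}k$.
\end{theo}

For $k\ge3\cdot10^7$ this extends Theorem \ref{Frankl} for every $s\ge2$. For instance, when $s=3$ the range $n\ge7k-3$ becomes $n\ge(\frac{16}3+o(1))k$. For large $k$ it also extends Theorem \ref{FK}. We have not optimized the constants $100$ and $10^6$.

\begin{coro}\label{cor}
Conjecture \ref{EMC} holds for all positive integers $n,k,s$ satisfying \eqref{range}. For each $\varepsilon>0$, it holds for all but finitely many triples $(n,k,s)$ with $n\ge(\frac43+\varepsilon)(s+1)k$.
\end{coro}

For $\F\subseteq2^X$ and $0<p<1$, let $\mu_p(\F)=\sum_{F\in\F}p^{|F|}(1-p)^{|X|-|F|}$. The $p$-biased form of the conjecture (see \cite{FGL}) predicts that the sets meeting $[s]$ are optimal for all $p\le\frac1{s+1}$. Theorem \ref{Frankl} gives this for $p\le\frac1{2s+1}$. The core of our work is the following result, in which no parameter has to be large.

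\begin{theo}\label{biased}
Let $s\ge2$ and $0<p\le\frac3{4(s+1)}$. If $\F_1,\ldots,\F_{s+1}\subseteq2^{[n]}$ are cross-dependent, then $\min_j\mu_p(\F_j)\le1-(1-p)^s$.
\end{theo}

The bounds in Theorems \ref{main} and \ref{biased} are attained when every family consists of the sets meeting $[s]$. We do not settle the conjectures in full: our results say nothing about $n<\frac43(s+1)k$ or $p>\frac3{4(s+1)}$.

Our starting point is the argument of Zhang and Wu \cite{ZW} for cross-$t$-intersecting families, which builds on the generating set method \cite{AK}. They modify two families at one coordinate, once in favour of each family, and show by weighing gain against loss that one of the two exchanges increases the product of the sizes. We perform $s+1$ exchanges at one coordinate, and replace the product by a function adapted to the families of sets meeting $[1],\ldots,[s]$. The resulting recursion is related to that for threshold budgets in poorman bidding games \cite{LLPSU}, which have been used for fair allocation in \cite{BEF}. To pass to uniform families we use a stability form of the biased edge-isoperimetric inequality, a strategy due to Ellis, Keller and Lifshitz \cite{EKL}.

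Section 2 introduces the exchange and proves three auxiliary lemmas. Section 3 contains the inequality on which the paper rests. Theorem \ref{biased} is proved in Section 4, and Theorem \ref{main} and its corollary in Section 5.

\section{Preliminaries}

A family $\F$ on an interval of integers is \emph{left-compressed} if $(F\setminus\{j\})\cup\{i\}\in\F$ whenever $F\in\F$, $j\in F$, $i\notin F$ and $i<j$. Applying the same shift operation to several families preserves their sizes, their uniformities and cross-dependence (see \cite{F87,HLS}). So cross-dependent uniform families may be assumed to be left-compressed.

An \emph{up-set} is a family $\G\subseteq2^X$ closed under taking supersets. We write $y_p(\G)=1-\mu_p(\G)$, which is nonincreasing in $p$. The up-set generated by $\F$ is denoted by $\mathcal U(\F)$. Passing to generated up-sets preserves both cross-dependence and the property of being left-compressed. The \emph{density} of $\F\subseteq\binom Xk$ is $|\F|/\binom{|X|}k$.

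For $z\in X$ and $\F\subseteq2^X$, define two families on $X\setminus\{z\}$ by
\[
\F(z)=\{F\setminus\{z\}:z\in F\in\F\},\qquad \F(\bar z)=\{F\in\F:z\notin F\}.
\]
The \emph{$i$-th exchange at $z$} replaces $\F_i$ by $\F_i(z)$ and every other $\F_j$ by $\F_j(\bar z)$. It preserves cross-dependence, because $z$ can be added back to the $i$-th set of any choice of pairwise disjoint sets.

Our first use of the exchange refines a lemma of \cite{HLS}, which in turn extends Frankl's bound $|\F|\le\nu(\F)\binom{n-1}{k-1}$ for $n\ge(\nu(\F)+1)k$ \cite{F87}.

\begin{lemma}\label{rough}
Let $N\ge1$ and $k_1,\ldots,k_r\ge0$ be integers, and let $m=N+\sum_jk_j$. Put $\varphi_k(0)=1$ and
\[
\varphi_k(\rho)=\frac{k(1-\rho)}{k+N\rho}\qquad(0<\rho\le1).
\]
If the families $\F_j\subseteq\binom{[m]}{k_j}$, $1\le j\le r$, are cross-dependent and have densities $\rho_j$, then $\sum_j\varphi_{k_j}(\rho_j)\ge1$.
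\end{lemma}

\begin{proof}
We use induction on $\sum_jk_j$. The assertion is clear if some family is empty, and this must happen when $\sum_jk_j=0$. Otherwise, a family with $k_j=0$ equals $\{\emptyset\}$ and can be discarded. So assume that all $k_j\ge1$ and that the families are left-compressed.

Let $\rho_j^1$ and $\rho_j^0$ be the densities of $\F_j(1)$ and $\F_j(\bar1)$. Then $\rho_j-\rho_j^0=\frac{k_j}m(\rho_j^1-\rho_j^0)$, and $\rho_j^1\ge\rho_j^0$ because the element $1$ has maximum degree. Let $u_j,d_j,v_j$ be the values of $\varphi_{k_j}$ at $\rho_j^0,\rho_j,\rho_j^1$. Choose $i$ maximizing $u_i-v_i$, and call this maximum $w\ge0$. The $i$-th exchange at $1$ leaves $N$ unchanged, and $\varphi_{k_i-1}\le\varphi_{k_i}$. The induction hypothesis therefore gives $\sum_ju_j\ge1+w$.

For $k\ge1$ we have $k+N\varphi_k(\rho)=k(k+N)/(k+N\rho)$. Hence
\[
u_j-d_j=(u_j-v_j)\,\frac{k_j}m\cdot\frac{k_j+N\rho_j^1}{k_j+N\rho_j}\le w\,\frac{k_j+Nd_j}m .
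\]
If $\sum_jd_j<1$, then summing over $j$ gives $\sum_ju_j<1+w$, a contradiction.
\end{proof}

The next two lemmas will be used in Section 5.

\begin{lemma}\label{lift}
Let $\F\subseteq\binom{[m]}k$ have density $\rho$, and suppose that $\mu_p(\{A\subseteq[m]:|A|<k\})\le\xi$. Then the following hold.
\begin{itemize}
\item[\rm(i)] $\mu_p(\mathcal U(\F))\ge(1-\xi)\rho$.
\item[\rm(ii)] If $|\F|\ge\binom mk-\binom{m-a}k$ for an integer $1\le a\le m-k$, then $\mu_p(\mathcal U(\F))\ge(1-\xi)(1-(1-p)^a)$.
\end{itemize}
\end{lemma}

\begin{proof}
By the normalized matching property, $\mathcal U(\F)$ has density at least $\rho$ in each level $j\ge k$. This gives (i).

The $k$-sets meeting $[a]$ form an initial segment of the lexicographic order, and such segments minimize the upper shadow by the Kruskal--Katona Theorem \cite{Ka,Kr}. So in (ii), for each $j\ge k$, the number of $j$-sets in $\mathcal U(\F)$ is at least the number of $j$-sets meeting $[a]$. The increasing events $A\cap[a]\ne\emptyset$ and $|A|\ge k$ are positively correlated by Harris's inequality \cite{H}, and (ii) follows.
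\end{proof}

For an up-set $\G$ with $\emptyset\notin\G$, define $c_p(\G)\ge0$ by
\[
y_p(\G)=(1-p)^{c_p(\G)}.
\]
If $\G$ consists of the sets meeting $[a]$, then $c_p(\G)=a$ for all $p$. Part (i) below is a classical consequence of the biased edge-isoperimetric inequality (see \cite{EKL}). Part (ii) is the stability statement that we need.

\begin{lemma}\label{gain}
Let $\G\subseteq2^{[m]}$ be a left-compressed up-set with $\emptyset\notin\G$. Let $0<p_0<p\le\frac14$ and $1-p=(1-p_0)^{1+\delta}$. Then the following hold.
\begin{itemize}
\item[\rm(i)] $c_p(\G)\ge c_{p_0}(\G)$.
\item[\rm(ii)] If $0<\eta\le\frac14$, $y_p(\G)\ge1/e$ and $y_p(\G(1))\ge\eta$, then $c_p(\G)\ge(1+\delta)^{\kappa}c_{p_0}(\G)$, where $\kappa=\frac1{11}\eta\ln\frac1\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\theta\in[p_0,p]$ put $\ell=-\ln(1-\theta)$, $g=\theta/(1-\theta)$, $y=y_\theta(\G)$ and $Z=-\ln y$. Thus $c_\theta(\G)=Z/\ell$. Let $\PP$ and $\EE$ refer to a random set $A$ with law $\mu_\theta$ conditioned on $A\notin\G$, and put
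\[
\tau_t=\theta^{-1}\,\PP(t\in A\mid A\cap[t-1])\qquad(1\le t\le m).
\]
For $S\subseteq[t]$ let $f_t(S)=\mu_\theta(A\notin\G\mid A\cap[t]=S)$. On the event $A\cap[t-1]=S$ we have
\[
\frac{f_t(S\cup\{t\})}{f_{t-1}(S)}=\tau_t\in[0,1],\qquad
\frac{f_t(S)}{f_{t-1}(S)}=\frac{1-\theta\tau_t}{1-\theta}=1+g(1-\tau_t).
\]
Since $f_0(\emptyset)=y$ and $f_m(A)=1$, every $A\notin\G$ satisfies
\begin{equation}\label{path}
Z=\sum_{t\in A}\ln\tau_t+\sum_{t\notin A}\ln\frac{1-\theta\tau_t}{1-\theta}\le g\sum_{t=1}^m(1-\tau_t).
\end{equation}
The function $(1-\theta\tau)\ln\frac{1-\theta\tau}{1-\theta}$ is convex in $\tau$, so it is at most $\ell(1-\tau)$ on $[0,1]$. Taking expectations in the equality in \eqref{path}, we get $Z\le\sum_t\EE[\theta\tau_t\ln\tau_t+\ell(1-\tau_t)]$. Differentiating the sum that defines $y$ gives $dZ/d\ell=m-\EE|A|/\theta=\sum_t\EE(1-\tau_t)$. Therefore
\begin{equation}\label{diff}
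\ell\,\frac{dZ}{d\ell}-Z\ge\theta\sum_t\EE\left[\tau_t\ln\frac1{\tau_t}\right]\ge0,
\end{equation}
which proves (i).

For (ii), note that $y\ge1/e$ and $f_1(\{1\})\ge\eta$ for all $\theta\le p$. Let $\Omega$ be the event that $\tau_t\ge\eta$ for all $t$. We claim that $\PP(\Omega)\ge y/3$.

Let $t_0$ be the first $t$ for which the value $\tau_t(\emptyset)$ of $\tau_t$ at $A=\emptyset$ is at least $\frac12$, with $t_0=m+1$ if there is none. Since $\G$ is a left-compressed up-set,
\[
\tau_t(\emptyset)\ge f_t(\{t\})\ge f_t(\{1\})\ge f_1(\{1\})\ge\eta
\]
for all $t$. For $t<t_0$ we have $f_t(\emptyset)/f_{t-1}(\emptyset)\ge1+g/2\ge(1-\theta)^{-1/2}$. Writing $f=f_{t_0-1}(\emptyset)$, we deduce that $(1-\theta)^{t_0-1}\ge(y/f)^2$, and so
\[
\PP(A\cap[t_0-1]=\emptyset)=(1-\theta)^{t_0-1}f/y\ge y/f\ge y.
\]
This proves the claim if $t_0=m+1$, so let $t_0\le m$. If $A\notin\G$ contains $t$ but not $t+1$, then replacing $t$ by $t+1$ gives another set outside $\G$. Hence $\EE[\tau_{t+1}\mid A\cap[t-1]]\ge\tau_t$. Given $A\cap[t_0-1]=\emptyset$, the sequence $(1-\tau_t)_{t\ge t_0}$ is thus a nonnegative supermartingale with initial value at most $\frac12$. By the maximal inequality, it reaches $[\frac34,1]$ with probability at most $\frac23$. As $\eta\le\frac14$, the claim follows.

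By concavity, $\tau\ln\frac1\tau\ge(1-\tau)\eta\ln\frac1\eta$ on $[\eta,1]$. Using this and \eqref{path} on the event $\Omega$, we obtain from \eqref{diff} that
\[
\ell\,\frac{dZ}{d\ell}-Z\ge\frac y3\cdot\frac\theta g\cdot Z\eta\ln\frac1\eta\ge\frac1{4e}Z\eta\ln\frac1\eta\ge\kappa Z.
\]
So $Z/\ell^{1+\kappa}$ is nondecreasing for $\theta\in[p_0,p]$, which is (ii).
\end{proof}

\section{An inequality for the exchanges}

In this section $r\ge3$ is an integer, $0<p\le\frac3{4r}$, $q=1-p$ and $h=p/q$. Then $p\le\frac1{r+1}\le\frac14$, $h\le\frac1r$ and $q^{1/h}=(1+h)^{-1/h}>1/e$. Define
\[
Y(u)=\begin{cases}q^{1/u-1},&u\ge h,\\[2pt] \dfrac uh\,q^{1/h-1},&0\le u\le h.\end{cases}
\]
This function is continuous and strictly increasing. Its inverse $\psi$ satisfies
\begin{equation}\label{psi}
\psi(q^c)=\frac1{1+c}\quad\left(0\le c\le\tfrac1h-1\right),\qquad
\psi(y)\le epy\quad\left(0\le y\le\tfrac1e\right).
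\end{equation}
For $u,w\ge0$ write $(u-w)_+=\max\{u-w,0\}$ and
\[
\Theta_w(u)=\psi\bigl(qY(u)+pY((u-w)_+)\bigr).
\]
Our goal here is the next theorem.

\begin{theo}\label{key}
If $w,u_1,\ldots,u_r\ge0$ and $\sum_ju_j\ge1+w$, then $\sum_j\Theta_w(u_j)\ge1$.
\end{theo}

Three lemmas prepare the proof.

\begin{lemma}\label{basic}
Let $u\ge h$, $w\ge0$ and $J=Y((u-w)_+)/Y(u)$. Then
\[
J\ge\frac{(u-w)_+}u\qquad\text{and}\qquad\Theta_w(u)\ge\frac u{1+u(1-J)}\ge\frac u{1+w}.
\]
\end{lemma}

\begin{proof}
The function $z\mapsto zq^{z-1}$ is log-concave and has equal values at $1/h$ and at $1/p=1/h+1$. So it increases on $(0,1/h]$, and on $[1/h,1/p]$ it is at least this common value. The first fact shows that $Y(v)/v$ is nonincreasing, which gives the bound on $J$ and the last inequality. The second shows that $Y(v)\le q^{1/v-1}$ for all $v\ge p$.

Take $v=u/(1+u(1-J))$, so that $v\ge u/(1+u)\ge p$. By Bernoulli's inequality,
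\[
Y(v)\le q^{1-J}Y(u)\le(1-p(1-J))Y(u)=Y(\Theta_w(u)).\qedhere
\]
\end{proof}

\begin{lemma}\label{poly}
For $x>0$, $0<b<1$ and $0\le p\le\frac14$,
\[
(x+b)\left(\frac{5x^2}{12}+\frac{px}2\right)\bigl(1+(3-4p)b\bigr)\ge b(1-b)(3x-1+4pb).
\]
\end{lemma}

\begin{proof}
The left side is concave in $p$ and the right side is linear, so it is enough to treat $p=0$ and $p=\frac14$.

Let $p=0$. There is nothing to prove for $x\le\frac13$. For $\frac13\le x\le\frac12$ we have $3x-1\le2x^2$ and
\[
(x+b)(1+3b)\ge\tfrac13(1+3b)^2=\tfrac{16}3b(1-b)+\tfrac13(1-5b)^2 .
\]
This suffices, since $\frac5{12}\cdot\frac{16}3>2$. For $x\ge\frac12$ we have $3x-1\le\frac94x^2$ and
\[
(x+b)(1+3b)\ge(\tfrac12+b)(1+3b)=6b(1-b)+\left(9b^2-\tfrac72b+\tfrac12\right)\ge6b(1-b).
\]
This suffices, since $\frac5{12}\cdot6>\frac94$.

Let $p=\frac14$. The right side equals $b(1-b)(3x-(1-b))$, which is at most $\frac94x^2b$. By the AM--GM inequality in each factor, the left side is at least
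\[
2\sqrt{xb}\cdot2\sqrt{5x^3/96}\cdot2\sqrt{2b}=\sqrt{20/3}\;x^2b>\tfrac94x^2b.\qedhere
\]
\end{proof}

For $0<w<h<u$ we use the abbreviations
\begin{equation}\label{abbr}
\alpha=\frac uh,\quad\gamma=\frac wh,\quad\beta=\alpha-\gamma,\quad x=\alpha-1,\quad b=1-\gamma,\quad K=\alpha^2J-\alpha\beta,
\end{equation}
with $J$ as in Lemma \ref{basic}. Note that $\beta=x+b$, and that $K\ge0$ by that lemma.

\begin{lemma}\label{Kbound}
If $0<w<h<u$, then $K\bigl(1+(3-4p)b\bigr)\ge\gamma b(3x-1+4pb)$.
\end{lemma}

\begin{proof}
Put $\lambda=\frac1h\ln\frac1q=1-\sum_{i\ge1}\frac{p^i}{i(i+1)}\le1-\frac p2$. For $0\le t\le\frac12$ we have $e^{-t}\ge1-t+\frac{t^2}2-\frac{t^3}6\ge1-t+\frac5{12}t^2$, and hence
\begin{equation}\label{exp}
e^{-\lambda t}\ge e^{-t}\left(1+\frac{pt}2\right)\ge1-t+\frac{5t^2}{12}+\frac{pt}2(1-t).
\end{equation}

Suppose first that $\beta\le1$. Then $J=\beta e^{-\lambda t}$ with $t=x/\alpha\le\frac12$, and $1-t=1/\alpha$. By \eqref{exp}, $K\ge\beta(\frac5{12}x^2+\frac12px)$, and Lemma \ref{poly} applies.

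Suppose next that $\beta>1$. Then $J=e^{-\lambda t}$ with $t=\frac\gamma{\alpha\beta}\le\frac\gamma\alpha\le\frac12$, and $1-t\ge\beta/\alpha$. By \eqref{exp} and $\alpha=\beta+\gamma$,
\[
K\ge\gamma(\beta-1)+\gamma^2\left(1-\frac1\beta+\frac5{12\beta^2}\right)+\frac{p\gamma}2
\ge\gamma(\beta-1)+\frac{5\gamma^2}{12}+\frac{p\gamma}2 .
\]
We multiply by $1+(3-4p)b$, which is at least $3b$, and apply Lemma \ref{poly} with $\gamma$ in place of $x$ to the last two terms. As $\gamma+b=1$, this yields
\[
K\bigl(1+(3-4p)b\bigr)\ge3\gamma b(\beta-1)+\gamma b(3\gamma-1+4pb).
\]
Since $x=\beta-1+\gamma$, this is the required inequality.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{key}.}
The case $w=0$ is trivial. By the linearity of $Y$ on $[0,h]$,
\begin{equation}\label{lin}
\Theta_w(u)=u-p\min\{u,w\}\qquad(0\le u\le h).\end{equation}
If $w\ge h$, then $q\ge1/(1+w)$. So \eqref{lin} and Lemma \ref{basic} give $\Theta_w(u)\ge u/(1+w)$ for every $u\ge0$, and the theorem follows by summation.

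Now let $0<w<h$, put $\gamma=w/h$ and $b=1-\gamma$, and consider the affine function
\[
\Lambda(u)=u-pw\left(1+\frac{u-w}{h(\gamma+4qb)}\right).
\]
It satisfies $\Lambda(w)=qw$, and its slope $1-p\gamma/(\gamma+4qb)$ is at least $q$. Using $p(1+w)/h=\gamma+qb$ and $4rp\le3$, we find
\[
\sum_j\Lambda(u_j)\ge r\Lambda\left(\frac{1+w}r\right)=1+w-w\,\frac{\gamma+qb+4rp\,qb}{\gamma+4qb}\ge1 .
\]
It therefore suffices to show that $\Theta_w(u)\ge\Lambda(u)$ for all $u\ge0$. For $u\le h$ this follows from \eqref{lin}, because $\Lambda(u)\le qu$ when $u\le w$ and $\Lambda(u)\le u-pw$ when $u\ge w$.

For $u>h$, use \eqref{abbr} and put $L=\alpha^2(1-J)=\alpha\gamma-K\ge0$. By Lemma \ref{basic} and $p=qh$,
\[
u-\Theta_w(u)\le\frac{h^2\alpha L}{\alpha+hL},\qquad
u-\Lambda(u)=\frac{qh^2\gamma(\alpha+4qb)}{\gamma+4qb}.
\]
So we need $\alpha L(\gamma+4qb)\le\gamma(q\alpha+pL)(\alpha+4qb)$. After collecting the terms in $L$ and dividing by $q$, this reads
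\[
LD\le\alpha\gamma(\alpha+4qb),\qquad\text{where }D=\alpha(1+3b)-4p\gamma b .
\]
Substituting $L=\alpha\gamma-K$ turns it into
\[
KD\ge\alpha\gamma(D-\alpha-4qb)=\alpha\gamma b(3x-1+4pb).
\]
Since $K\ge0$ and $D\ge\alpha(1+(3-4p)b)$, this follows from Lemma \ref{Kbound}.\qed

\section{Proof of Theorem \ref{biased}}

We prove a stronger statement, which is the one used in Section 5.

\begin{theo}\label{sum}
Let $r\ge3$ and $0<p\le\frac3{4r}$, and let $\psi$ be as in Section 3. If $\G_1,\ldots,\G_r\subseteq2^X$ are cross-dependent up-sets, then $\sum_j\psi(y_p(\G_j))\ge1$.
\end{theo}

\begin{proof}
We use induction on $|X|$. If $X=\emptyset$, then one of the families is empty, and it contributes $\psi(1)=1$. Otherwise fix $z\in X$ and put
\[
u_j=\psi\bigl(y_p(\G_j(\bar z))\bigr),\qquad v_j=\psi\bigl(y_p(\G_j(z))\bigr).
\]
We have $0\le v_j\le u_j$, because $\G_j(\bar z)\subseteq\G_j(z)$. Choose $i$ maximizing $u_i-v_i$, and call this maximum $w$. The induction hypothesis, applied after the $i$-th exchange at $z$, gives $\sum_ju_j\ge1+w$. Moreover, $y_p(\G_j)=qY(u_j)+pY(v_j)$ and $v_j\ge(u_j-w)_+$. So by Theorem \ref{key},
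\[
\sum_j\psi(y_p(\G_j))\ge\sum_j\Theta_w(u_j)\ge1.\qedhere
\]
\end{proof}

To obtain Theorem \ref{biased}, take $r=s+1$ and $\G_j=\mathcal U(\F_j)$. Some $j$ satisfies $\psi(y_p(\G_j))\ge1/r$. Since $1/r\ge h$, this means that $y_p(\G_j)\ge Y(1/r)=q^s$. Hence $\mu_p(\F_j)\le\mu_p(\G_j)\le1-q^s$.\qed

\section{Proof of Theorem \ref{main}}

Put $r=s+1$. Suppose for a contradiction that $\F_1,\ldots,\F_r$ are cross-dependent and that each of them misses fewer than $\binom{n-s}k$ members of $\binom{[n]}k$. We may assume that they are left-compressed. Set
\[
\delta=20k^{-1/3}\le\tfrac15,\qquad\eta=e^{-800/\delta}.
\]
Then $64\eta<\delta/100$, and \eqref{range} gives
\begin{equation}\label{n}
n\ge\left(\tfrac43+5\delta\right)rk\ge\tfrac43(1+\delta)^3rk .
\end{equation}
Let $X=[s+1,n]$, and let $M$ be the largest of the densities of the families $\F_j\cap\binom Xk$ in $\binom Xk$. We may assume that it is attained for $j=r$. The argument depends on the size of $\zeta=Mn/k$.

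\medskip\noindent
\textbf{Case 1:} $\zeta<64\eta$. For $j,t\in[s]$ let
\[
\F_{j,t}=\left\{B\in\tbinom X{k-1}:B\cup\{t\}\in\F_j\right\},
\]
and denote its density by $1-f_{j,t}$. The family $\F_j$ misses at least $(1-M)\binom{n-s}k$ of the $k$-subsets of $X$. Hence
\[
\sum_{t=1}^sf_{j,t}<M\binom{n-s}k\Big/\binom{n-s}{k-1}\le\frac{M(n-k)}k .
\]
In particular $M>0$. By averaging over the permutations of $[s]$, there is a permutation $\pi$ with $\sum_{j=1}^sf_{j,\pi(j)}<M(n-k)/k<\zeta$.

The families $\F_{1,\pi(1)},\ldots,\F_{s,\pi(s)}$ and $\F_r\cap\binom Xk$ are cross-dependent. So Lemma \ref{rough} applies to them with
\[
N=(n-s)-s(k-1)-k=n-rk\ge n/4 .
\]
For $0\le f\le\zeta$ we have
\[
\varphi_{k-1}(1-f)\le\frac{kf}{(k+N)(1-\zeta)},\qquad
\varphi_k(M)=1-\frac{(k+N)M}{k+NM}\le1-\frac{(k+N)M}{k(1+\zeta)}.
\]
The lemma therefore gives
\[
\frac{M(n-k)}{(k+N)(1-\zeta)}\ge\frac{(k+N)M}{k(1+\zeta)},\qquad\text{so}\qquad
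\frac{(k+N)^2}{k(n-k)}\le\frac{1+\zeta}{1-\zeta}<\frac54 .
\]
This is impossible, because $(k+\frac n4)^2-\frac54k(n-k)=(\frac n4-\frac{3k}2)^2\ge0$.

\medskip\noindent
\textbf{Case 2:} $\zeta\ge64\eta$. Define
\[
p_0=\frac{(1+\delta)k}n,\qquad q_0=1-p_0,\qquad q=q_0^{1+\delta},\qquad p=1-q,\qquad h=\frac pq .
\]
By Bernoulli's inequality and \eqref{n}, $p\le(1+\delta)^2k/n\le\frac3{4(1+\delta)r}$. Thus Theorem \ref{sum} is available for $p$. Since $r\ge3$ and $\delta\le\frac15$, we also have
\begin{equation}\label{h}
\frac1h\ge(1+\delta)r,\qquad\ln\frac1q\le h\le\frac{2k}n,\qquad q^s>q^{1/h}>\frac1e .
\end{equation}
Further, $(n-s)p_0\ge(1+\delta)(k-1)\ge(1+\frac\delta2)k$. By Chernoff's bound, a $\mu_{p_0}$-random subset of a set of at least $n-s$ points has fewer than $k$ elements with probability at most
\[
e^{-\delta^2k/9}\le e^{-888/\delta}\le\eta/4 .
\]
So on such sets Lemma \ref{lift} holds for $p_0$ with $\xi=\eta/4$.

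Let $\G_j=\mathcal U(\F_j)$, and for $t\in[s]$ let
\[
\G_j^t=\{B\subseteq[t+1,n]:B\cup\{t\}\in\G_j\}.
\]
For $t=1,2,\ldots,s$ in turn, assign $t$ to an index $j\in[s]$ that has not yet been used and satisfies $y_p(\G_j^t)\le\eta$. Stop as soon as there is no such index. Let $T\in[0,s]$ be the number of elements assigned. Relabel $\F_1,\ldots,\F_s$ so that each $t\le T$ is assigned to the index $t$. Then
\begin{equation}\label{stop}
y_p(\G_j^{T+1})>\eta\qquad(T<j\le s).
\end{equation}
Define up-sets on $[T+1,n]$ by
\[
\HH_j=\begin{cases}\{B\subseteq[T+1,n]:B\cup\{j\}\in\G_j\},&j\le T,\\
\{B\subseteq[T+1,n]:B\in\G_j\},&j>T.\end{cases}
\]
They are cross-dependent. For $j\le T$ we have $q^{T-j}y_p(\HH_j)\le y_p(\G_j^j)\le\eta$, so $y_p(\HH_j)\le e\eta$ by \eqref{h}. By \eqref{psi},
\[
\sum_{j\le T}\psi(y_p(\HH_j))\le e^2pT\eta\le\tfrac34e^2\eta<6\eta .
\]
Theorem \ref{sum} now gives
\begin{equation}\label{rest}
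\sum_{j>T}\psi(y_p(\HH_j))>1-6\eta .
\end{equation}
We show that this fails, whatever the value of $T$.

\medskip\noindent
\textbf{Subcase 2.1:} $T=s$. Only $j=r$ occurs in \eqref{rest}. By Lemma \ref{lift}(i), $\mu_p(\HH_r)\ge\mu_{p_0}(\HH_r)\ge M/2$. By \eqref{h},
\[
\frac M2=\frac{\zeta k}{2n}\ge\frac{32\eta k}n\ge16\eta\ln\frac1q .
\]
Hence $y_p(\HH_r)\le e^{-M/2}\le q^{16\eta}$. By \eqref{psi}, $\psi(y_p(\HH_r))\le\frac1{1+16\eta}\le1-8\eta$, contrary to \eqref{rest}.

\medskip\noindent
\textbf{Subcase 2.2:} $T<s$. Put $a=s-T\ge1$ and $m=n-T$. For each $j>T$, the up-set $\HH_j$ is left-compressed. It is generated by a $k$-uniform family on $m$ points that misses fewer than $\binom{m-a}k$ of the $k$-sets. By \eqref{h} we have $a\ln\frac1{q_0}\le1$, and hence $q_0^{-a}-1\le2a\ln\frac1{q_0}$. So Lemma \ref{lift}(ii) gives
\[
y_{p_0}(\HH_j)\le q_0^a\left(1+\frac\eta4(q_0^{-a}-1)\right)\le q_0^{(1-\eta/2)a},
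\]
that is,
\begin{equation}\label{c0}
c_{p_0}(\HH_j)\ge\left(1-\frac\eta2\right)a\qquad(j>T).
\end{equation}
For $j=r$, Lemma \ref{gain}(i) and \eqref{psi} then yield
\begin{equation}\label{last}
\psi(y_p(\HH_r))\le\frac1{1+(1-\eta/2)a}\le\frac{1+\eta}{a+1}.
\end{equation}

Let $T<j\le s$. We claim that $c_p(\HH_j)\ge(1+64\eta)a$. If $y_p(\HH_j)<1/e$, then $c_p(\HH_j)>1/h\ge(1+\delta)r$ by \eqref{h}, and the claim holds. Otherwise Lemma \ref{gain}(ii) applies, by \eqref{stop} and the identity $\HH_j(T+1)=\G_j^{T+1}$. Here $\kappa=\frac{800\eta}{11\delta}$ and $\ln(1+\delta)\ge0.9\delta$, so $(1+\delta)^\kappa\ge1+65\eta$. Together with \eqref{c0}, this gives
\[
c_p(\HH_j)\ge(1+65\eta)\left(1-\frac\eta2\right)a\ge(1+64\eta)a,
\]
as claimed. Since $1+(1+64\eta)a\le(1+\delta)r\le1/h$, it follows from \eqref{psi} that
\[
\psi(y_p(\HH_j))\le\frac1{a+1+64\eta a}\le\frac1{(a+1)(1+32\eta)}\le\frac{1-16\eta}{a+1}.
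\]
Adding these $a$ inequalities to \eqref{last}, we obtain
\[
\sum_{j>T}\psi(y_p(\HH_j))\le1-\frac{16a-1}{a+1}\,\eta<1-7\eta,
\]
which again contradicts \eqref{rest}. Theorem \ref{main} is proved.\qed

\medskip\noindent
\textbf{Proof of Corollary \ref{cor}.}
Assume \eqref{range}. For $s=1$ we use the Erd\H{o}s--Ko--Rado Theorem. For $k<10^6$ we have $100k^{2/3}>k$, so Theorem \ref{Frankl} applies. In all other cases we apply Theorem \ref{main} to $s+1$ copies of $\F$.

Now fix $\varepsilon>0$ and let $n\ge(\frac43+\varepsilon)(s+1)k$. The first assertion covers $k\ge(100/\varepsilon)^3$, and the conjecture is known for $k\le2$. For each of the finitely many remaining values of $k$ we have $n\ge(k+1)s$, so Theorem \ref{CLZ} leaves finitely many values of $s$. For each such pair $(k,s)$, Theorem \ref{Frankl} leaves finitely many values of $n$.\qed

\end{document}
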